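\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\bias}{bias}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\bd}{\mathbf d}
\newcommand{\bn}{\mathbf n}

\begin{document}

\title{Algebraic extensions of global fields with prescribed relative Brauer group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a supernatural number $n_v$ be given for each prime $v$ of a global field $K$. If some prime number divides almost all the $n_v$, then, subject to a condition at the archimedean primes, there is an algebraic extension of $K$ whose local degrees above each $v$ have greatest common divisor $n_v$. With no hypothesis on the $n_v$, this can be achieved outside a set of primes of arbitrarily small density. It follows that a subgroup of $\Br(K)$ containing the $2$-torsion is the relative Brauer group of an algebraic extension if and only if it is defined by local conditions. We also determine, up to isomorphism, the relative Brauer groups of all algebraic extensions of $K$.
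\end{abstract}

\maketitle

\section{Introduction}

For a field extension $L/K$, let $\Br(L/K)$ be the group of classes in $\Br(K)$ which are split by $L$. Fein and Schacher \cite{FS1} showed that any subgroup of $\Br(K)$ has this form if $L$ may be transcendental. The subgroups which come from algebraic extensions are called \emph{algebraic relative Brauer groups}. We are concerned with the problem, raised in \cite{AS,KS2}, of identifying them.

Throughout, $K$ is a global field. For a prime $v$ of $K$ and a finite extension $F/K$, put
$$d_v(F)=\gcd_{w\mid v}\,[F_w:K_v].$$
For $L/K$ algebraic, let $d_v(L)$ be the least common multiple of the $d_v(F)$ over the finite subextensions $F$, and put $\bd(L)=(d_v(L))_v$. By a \emph{system} we mean a family $\bn=(n_v)_v$ of supernatural numbers with $n_v\mid 2$ for $v$ real and $n_v=1$ for $v$ complex. Let $\Br_{\bn}(K)$ consist of the classes whose invariant at each $v$ has order dividing $n_v$. Such a subgroup is said to be \emph{defined by local conditions}. By the Albert--Brauer--Hasse--Noether theorem,
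\begin{equation}\label{local}
\Br(L/K)=\Br_{\bd(L)}(K).
\end{equation}
So the problem is to decide which systems have the form $\bd(L)$.

Not all of them do. Fein, Kantor and Schacher \cite{FKS} proved that $\Br(L/K)$ is infinite for every finite extension $L\ne K$; see also \cite{FS3} for the structure of these groups. Moreover, for finite separable $L/K$, almost all the $d_v(L)$ are governed by Frobenius classes. The existence theorems known to us for infinite extensions concern constant systems, that is, the $n$-torsion subgroup $\Br_n(K)$. Aljadeff and Sonn \cite{AS} realized it for $K=\Q$ and $n$ squarefree, and further cases were treated in \cite{KS1,Po}. Kisilevsky and Sonn \cite{KS2} then realized it for all $K$ and $n$, by an abelian extension; another proof is in \cite{CLT}.

Here we show that once a system is divisible by that of a single suitable finite extension, there is no further constraint at the finite primes (Theorem \ref{main}). Any solvable Galois extension whose degree is odd and has at least $110$ prime factors, counted with multiplicity, is suitable. This has three consequences.

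First, every system whose terms are almost all divisible by a fixed prime number $\ell$ has the form $\bd(L)$, provided that it is trivial at the real primes when $\ell$ is odd (Theorem \ref{common}). For example, a subgroup containing $\Br_2(K)$ is an algebraic relative Brauer group exactly when it is defined by local conditions. Second, outside a set of primes of arbitrarily small density, the $d_v(L)$ can be prescribed at will (Theorem \ref{density}). Third, the theorem of Fein, Kantor and Schacher has a converse. A nonzero abelian group is isomorphic to an algebraic relative Brauer group of $K$ if and only if it is a countable direct sum of finite cyclic and Pr\"ufer groups, and has infinitely many elements of some prime order (Theorem \ref{iso}).

As in \cite{KS2}, the field $L$ is built by class field theory, attending to one prime at a time. However, our fields cannot in general be Galois over $K$. We use modules which are covered by the translates of a subgroup. This device is familiar from the theory of Kronecker equivalence \cite{Je,Lo} and, for cyclic groups, from \cite{CER}. It allows us to exchange automorphisms of a field $F$ for automorphisms of a larger field, without changing $\bd(F)$. In Sections 2 and 3 we show that such exchanges can be made at a profit, so that a fixed finite group yields all finite abelian groups. In Section 4 we use these groups to multiply one $d_v$ by an arbitrary prime number, leaving all the others unchanged. Section 5 supplies the fields from which the process starts, and Section 6 contains the applications.

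\section{A covering lemma}

We write $C_m$ for the cyclic group of order $m$. Let $B$ be a finite group and $C$ a finite abelian group. A \emph{covering of $C$ by $B$} is a finite $B$-module $V$ together with a surjective homomorphism of abelian groups $\lambda:V\to C$, such that for each $x\in V$ of prime power order there is $b\in B$ with $\lambda(bx)=0$. If one exists, we say that $B$ \emph{covers} $C$. The following rules are immediate.
\begin{itemize}
\item If a quotient of $B$ covers $C$, then so does $B$.
\item If $B$ covers $C$ and $B'$ covers $C'$, then $B\times B'$ covers $C\times C'$.
\item If $B$ covers each Sylow subgroup of $C$, then it covers $C$.
\end{itemize}

\begin{lemma}\label{cover}
Let $r$ be a prime number and $k\ge1$. Let $m=r^2-1$ if $r$ is odd, and let $m>1$ be any odd integer if $r=2$. Then $C_m\times\prod_{j=1}^{k-1}C_{r^j}$ covers $C_{r^k}$.
\end{lemma}

\begin{proof}
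Let $R=\Z_r[\zeta]$ be the unramified extension of $\Z_r$ generated by a primitive $m$-th root of unity. Take $V=R/r^kR$, and let $\lambda$ be the trace modulo $r^k$. Let a generator of $C_m$ act by $\zeta$. For $1\le j<k$, let a generator of $C_{r^{k-j}}$ act by $1+r^j\zeta$, whose order modulo $r^k$ divides $r^{k-j}$.

Every element of $V$ is a unit times a power of $r$, so it suffices to treat a unit $y$. The periodic sequence $\Tr(\zeta^iy)\bmod r$ has a nonzero term, because the powers of $\zeta$ span the residue field. It also has a zero term. For odd $r$ this holds because $\zeta$ generates $\F_{r^2}^*$. For $r=2$ it holds because $m$ consecutive terms have sum zero and $m$ is odd. After multiplying $y$ by a power of $\zeta$, we may therefore assume
$$\Tr(y)\equiv0,\qquad \Tr(\zeta y)\not\equiv0\pmod r.$$
Multiplication by $(1+r^j\zeta)^t$ preserves these conditions, and adds $tr^j\Tr(\zeta y)$ to the trace modulo $r^{j+1}$. Choosing $t$ successively for $j=1,\dots,k-1$, we make the trace vanish modulo $r^k$.
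\end{proof}

In particular, every finite abelian group is covered by a finite abelian group.

For finite groups $G$ and $G'$, write $G\rightsquigarrow G'$ if there are a \emph{proper} subgroup $G_1$ of $G$, a normal subgroup $N$ of $G_1$, and an abelian group $C$ covered by $G_1/N$, such that $G'\cong N\times C$. We call this an \emph{exchange}. Passage to a proper subgroup is an example. Write $G\Rightarrow G'$ if $G'$ is reached from $G$ by a finite, possibly empty, sequence of exchanges. In that case $G\times X\Rightarrow G'\times X$ for every finite group $X$. Call $G$ \emph{rich} if $G\Rightarrow C$ for every finite abelian group $C$.

\begin{proposition}\label{rich}
A solvable group is rich if its order is odd and has at least $110$ prime factors, counted with multiplicity.
\end{proposition}

\begin{proof}
The letter $O$ will denote solvable groups of odd order, and $l(O)$ the number of prime factors of $|O|$. Say that an abelian group $C$ has \emph{cost at most $t$} if, whenever $l(O)\ge t$, we have $O\Rightarrow O'\times C$ with $l(O')\ge l(O)-t$. Cost is subadditive on direct products.

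Suppose that $B$ is abelian of cost at most $t$. If $B$ covers $C$, then $C$ has cost at most $t+1$. Indeed, after reaching $O'\times B$, choose $O''\triangleleft O'$ of prime index, and take $G_1=O''\times B$ and $N=O''$. Similarly, if $C_m\times B$ covers $C$ for every odd prime $m$, then $C$ has cost at most $t+2$: use the same $G_1$, with $N\triangleleft O''$ of prime index.

By Lemma \ref{cover} and induction on $k$, each $C_{2^k}$ has finite cost. If $r$ is an odd prime, all prime factors of $r^2-1$ are less than $r$. Induction on $r$ and $k$ now shows that every finite abelian group has finite cost. Explicitly, the groups
$$C_2,\ C_4,\ C_8,\ C_3,\ C_5,\ C_{11}$$
have cost at most $2,4,8,9,18,36$ respectively.

Let $B=C_{120}\times C_2$, which has cost at most $37$. Its quotient
$$(C_3\times C_2\times C_4)\times C_5$$
covers $C_8\times C_2$. Its quotients $C_8$, $C_{24}$ and $C_{120}$ cover $C_3$, $C_5$ and $C_{11}$ respectively. Hence $B$ covers $B\times C_{11}$. For $j\ge1$, taking $G_1=B^2\times C_{11}^{j-1}$ and $N=C_{11}^{j-1}$ gives
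$$B^2\times C_{11}^{\,j}\rightsquigarrow B^2\times C_{11}^{\,j+1}.$$
Thus $B^2\times C_{11}\Rightarrow C_{11}^{\,j}$ for every $j$. Since all costs are finite, $B^2\times C_{11}$ is rich. Its own cost is at most $2\cdot37+36=110$.
\end{proof}

\noindent\textbf{Note.} We have not tried to minimize the constant $110$.

\section{Extensions with the same relative Brauer group}

Let $\mathcal C_E$ be the id\`ele class group of a global field $E$. Homomorphisms on $\mathcal C_E$ and on the groups $E_w^*$ are understood to be continuous. We need a form of the Grunwald--Wang theorem which controls the auxiliary ramification. Its proof is the standard one from \cite[Chapter X]{AT}.

\begin{lemma}\label{GW}
Let $S$ be a finite set of primes of $E$ containing the archimedean ones, and let $T$ be a set of primes disjoint from $S$. Let homomorphisms $\psi_w:E_w^*\to\Z/n\Z$ be given for $w\in S$. Suppose that each of them kills every $a\in E^*$ which is an $n$-th power at all the primes of $T$. Then some homomorphism $\psi:\mathcal C_E\to\Z/n\Z$ has the components $\psi_w$ on $S$ and is unramified outside $S\cup T$.
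\end{lemma}

\begin{proof}
Let $U=\prod_{w\in S}E_w^*\times\prod_{w\notin S\cup T}\mathcal O_w^*$, viewed as a group of id\`eles with component $1$ on $T$. Both $U/U^n$ and $\mathcal C_E/\mathcal C_E^n$ are compact Hausdorff groups. Suppose that $x\in U$ equals $ay^n$, with $a\in E^*$ and $y$ an id\`ele. Then $a$ is an $n$-th power on $T$, so $\psi_w(x_w)=0$ for all $w\in S$. Therefore $\sum_{w\in S}\psi_w$ defines a character of the image of $U$ in $\mathcal C_E/\mathcal C_E^n$. This image is closed, and the character extends by Pontryagin duality.
\end{proof}

We now realize exchanges by field extensions.

\begin{lemma}\label{exchange}
Let $F/K$ be finite and separable, and let $N\trianglelefteq G_1\subsetneq G\subseteq\Aut(F/K)$ be groups. Put $E=F^N$ and $B=G_1/N$. Let $(V,\lambda)$ be a covering of $C$ by $B$, and let $\Sigma$ be a finite set of primes of $K$.

\emph{(a)} There is a $B$-homomorphism $\xi:\mathcal C_E\to V$ with the following properties. If $E'$ is the class field of $\lambda\circ\xi$ and $F'=FE'$, then $\Gal(F'/E)\cong N\times C$, the primes above $\Sigma$ split completely in $F'/F$, and $\bd(F')=\bd(F)$.

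\emph{(b)} Suppose that $V$ has squarefree exponent. Let $v\notin\Sigma$ be a finite prime of $K$ such that the primes of $F^{G_1}$ above $v$ split completely in $F$. Choose one prime $w$ in each $B$-orbit of primes of $E$ above $v$. Then the components $\xi_w:E_w^*\to V$ at these primes can be prescribed arbitrarily. The conclusions of \emph{(a)} still hold, except that $d_v(F')$ may differ from $d_v(F)$.
\end{lemma}

\begin{proof}
We prove both parts together; for (a), omit all mention of $v$.

Let $x_1,\dots,x_h$ generate $V$. Choose distinct finite primes $v_1,\dots,v_h$ of $K$ outside $\Sigma\cup\{v\}$ which split completely in $F$ and, if $K$ is a number field, do not divide $2$. Choose a prime $w_i$ of $E$ above $v_i$. Let $S$ consist of the archimedean primes of $E$ and all primes above $\Sigma\cup\{v,v_1,\dots,v_h\}$. Define $\psi_w:E_w^*\to V$ for $w\in S$ as follows. At $w_i$ it is unramified and sends a uniformizer to $x_i$. At the chosen primes above $v$ it is the prescribed map. Elsewhere it is zero.

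Consider the countably many pairs $(a,n)$, with $a\in E^*$ and $n$ a prime power, such that $a$ fails to be an $n$-th power at infinitely many primes. For such a pair, it fails on a set of positive Dirichlet density. This follows from Chebotarev's theorem if $n$ is prime to the characteristic. Otherwise it fails everywhere, since the extensions $E_w/E$ are separable. The primes of $E$ of local degree one over $K$ have density one. We can therefore choose, for each pair, a prime outside $S$ of local degree one over $K$ at which $a$ is not an $n$-th power, in such a way that the chosen primes lie over distinct primes of $K$. Let $T$ be the set of these primes.

An element which is an $n$-th power on $T$ is then an $n$-th power almost everywhere. By \cite[Chapters IX and X]{AT}, it is an $n$-th power in $E$, except possibly when $E$ is a number field and $8\mid n$. In that case it is still an $n$-th power at every finite prime not dividing $2$. So Lemma \ref{GW} applies to each cyclic factor of $V$ of prime power order. It gives $\psi:\mathcal C_E\to V$ with the components $\psi_w$ on $S$, unramified outside $S\cup T$. Put
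$$\xi(x)=\sum_{b\in B}b\,\psi(b^{-1}x).$$
This map is $B$-equivariant. It vanishes locally above $\Sigma$ and at the archimedean primes. At the $w_i$ and at the chosen primes above $v$ we have $\xi_w=\psi_w$, since their $B$-orbits are free and $\psi$ vanishes at the other members of these orbits. The $w_i$ split completely in $F$, and their Frobenius elements $\lambda(x_i)$ generate $C$. Hence $\Gal(E'/E)=C$ and $E'\cap F=E$, so that $\Gal(F'/E)\cong N\times C$.

It remains to prove that $\ord_r d_u(F')=\ord_r d_u(F)$ for every prime $u\ne v$ of $K$ and every prime number $r$. Choose a prime $z$ of $F$ above $u$ for which $\ord_r[F_z:K_u]$ is least, and let $w$ be the prime of $E$ below $z$.

We may assume that $\xi(E_w^*)$ is cyclic. This is automatic unless $w\in Bt$ for some $t\in T$. In that case $E_w=K_u$, and $\xi$ is unramified at all primes above $u$ outside $Bw$. Take $g\in G\setminus G_1$. If $gz$ lay above a prime of $Bw$, we would have $gz=g_1z$ with $g_1\in G_1$. Then $g_1^{-1}g$ would induce a $K_u$-automorphism of $F_z$. It would therefore fix $E$ and lie in $N$, a contradiction. So we may replace $z$ by $gz$, which has the same local degree over $K$.

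Let $x$ generate the $r$-part of $\xi(E_w^*)$. Choose $b\in B$ with $\lambda(bx)=0$, and lift $b$ to $g_1\in G_1$. The local degree of $E'/E$ at $bw$ is the order of $\lambda(b\,\xi(E_w^*))$, which is prime to $r$. Hence so is the local degree of $F'/F$ at $g_1z$. Since $g_1z$ and $z$ have the same local degree over $K$, the result follows.
\end{proof}

Call a field $F$ \emph{rich} if $F/K$ is finite and separable and $\Aut(F/K)$ has a rich subgroup.

\begin{corollary}\label{free}
Let $F$ be rich, $v$ a prime of $K$, and $C$ a finite abelian group. There are finite separable extensions $F\subseteq F_0\subseteq F_1$ such that $F_1/F_0$ is Galois with group $C$, the primes above $v$ split completely in $F_1/F$, and $\bd(F_1)=\bd(F)$.
\end{corollary}

\begin{proof}
Let $G\subseteq\Aut(F/K)$ be rich, and let $B$ be an abelian group covering $C$. Then $G\Rightarrow B\times C_2\rightsquigarrow C$, where the last exchange has $G_1=B$ and $N=1$. Apply Lemma \ref{exchange}(a) to each exchange in turn, with $\Sigma=\{v\}$.
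\end{proof}

\section{Prescribing the local degrees}

\begin{proposition}\label{raise}
Let $F$ be rich, $v$ a finite prime of $K$, and $r$ a prime number. There is a rich field $F'\supseteq F$ with $d_v(F')=r\,d_v(F)$ and $d_u(F')=d_u(F)$ for all $u\ne v$.
\end{proposition}

\begin{proof}
We first describe an operation on rich fields. Let $(V,\lambda)$ be a covering by an abelian group $B$, with $V$ of squarefree exponent. For each prime $z$ of $F$ above $v$, let a homomorphism $\psi_z:F_z^*\to V$ be given. Put $R=C_3^{110}$. Apply Corollary \ref{free} to get $F_1/F_0$ with group $G=R\times B\times C_2$. All completions of $F_1$ above $z$ equal $F_z$. Now apply Lemma \ref{exchange}(b) to $F_1$, with $G_1=R\times B$ and $N=R$, prescribing $\psi_z$ at the chosen primes above $z$. The resulting field is rich, since $R$ acts faithfully on it. It has the same $d_u$ as $F$ for $u\neq v$. Its completions above $z$ are precisely the class fields over $F_z$ of the homomorphisms
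$$x\longmapsto\lambda(b\,\psi_z(x)),\qquad b\in B.$$

Call a prime $z$ of $F$ above $v$ \emph{minimal} if $\ord_r[F_z:K_v]=\ord_r d_v(F)$. We begin by enlarging the residue fields of the minimal primes.

Let $s$ be a prime factor of $r-1$, so that $r$ is odd. We claim that there are an abelian group $B$, coverings $(V_r,\lambda_r)$ of $C_r$ and $(V_s,\lambda_s)$ of $C_s$ by $B$, of exponents $r$ and $s$, and elements $x_r\in V_r$, $x_s\in V_s$, such that
\begin{equation}\label{disjoint}
\bigl(\lambda_r(bx_r),\lambda_s(bx_s)\bigr)\ne(0,0)\qquad\text{for all }b\in B.
\end{equation}

If $s$ is odd, take $V_r=\F_{r^2}$ and $V_s=\F_{s^2}$ with their trace maps. Let a generator $b$ of $B=C_{(r^2-1)(s^2-1)}$ act on each by a generator of its multiplicative group. For $x_r\ne0$, the integers $i$ with $\lambda_r(b^ix_r)=0$ form a single residue class modulo $r+1$, and every class arises from some $x_r$. The same holds for $s$. Both moduli are even, so we may take the first class to be even and the second odd.

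If $s=2$, take $B=\F_{r^3}^*$, $V_r=\F_{r^3}$ with its trace map, and $x_r=1$. Let $V_2$ be the module of functions $B/\F_r^*\to\F_2$ with support of even size, where $(bf)(y)=f(by)$. Let $\lambda_2$ be evaluation at $1$. This is a covering, because $|B/\F_r^*|=r^2+r+1$ is odd. Take for $x_2$ the characteristic function of the $r+1$ classes of trace zero. This proves the claim.

Apply the operation with $V=V_r\oplus V_s$, letting every $\psi_z$ be unramified and send a uniformizer to $(x_r,x_s)$. By \eqref{disjoint}, the new completions above $z$ are unramified over $F_z$ of degree $r$, $s$ or $rs$. By the covering property, both $r$ and $s$ occur. Thus $d_v$ is unchanged, and each new minimal prime has residue degree $s$ over an old minimal prime. Repeat this for all the prime factors of $r-1$, with multiplicity. We may then assume that every minimal prime of $F$ has residue degree over $K$ divisible by $r-1$.

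The residue field of a minimal prime $z$ now has order congruent to $0$ or $1$ modulo $r$. In either case $\mathcal O_z^*$ has a quotient of order $r$, so $F_z^*$ maps onto $C_r^2$. Apply the operation once more, with $B=\F_{r^2}^*$, $V=\F_{r^2}$ and $\lambda$ the trace. Take $\psi_z$ surjective if $z$ is minimal, and zero otherwise. Then all primes above a minimal prime have relative local degree $r$, and the other primes above $v$ split completely. This multiplies $d_v$ by exactly $r$.
\end{proof}

\begin{theorem}\label{main}
Let $M/K$ be finite and separable, and suppose that $M$ is rich. (This holds if $\Aut(M/K)$ has a solvable subgroup whose order is odd and has at least $110$ prime factors.) Let $\bn$ be a system such that $d_v(M)\mid n_v$ for $v$ finite and $d_v(M)=n_v$ for $v$ archimedean. Then there is a separable algebraic extension $L/M$ with $\bd(L)=\bn$. If all the $n_v$ are finite and $n_v=d_v(M)$ for almost all $v$, then $L/M$ can be taken finite.
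\end{theorem}

\begin{proof}
Enumerate the triples $(v,r,j)$, where $v$ is a finite prime, $r$ is a prime number, and $j$ is an integer with $\ord_r d_v(M)<j\le\ord_r n_v$. Starting from $M$, apply Proposition \ref{raise} to $(v,r)$ once for each triple. Let $L$ be the union of the resulting tower.
\end{proof}

\section{Rich fields with small local degrees}

To apply Theorem \ref{main} we need rich fields $M$ for which all the $d_v(M)$ divide a given integer.

\begin{lemma}\label{scholz}
Let $P$ be a finite $\ell$-group and $\Sigma$ a finite set of primes of $K$. There is a Galois extension of $K$ with group $P$ in which all decomposition groups are cyclic, and in which the archimedean primes and those of $\Sigma$ split completely.
\end{lemma}

\begin{proof}
Suppose that $\ell\ne\operatorname{char}K$. We use Shafarevich's theorem in the following form, which is obtained from \cite[Theorem 15]{SW} by passing to a quotient. Every finite Galois extension $K_1/K$ is contained in a Galois extension $K_2/K$ with group $P\times\Gal(K_1/K)$, such that:
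\begin{itemize}
\item the primes which are archimedean, divide $\ell$, or ramify in $K_1/K$ split completely in $K_2/K_1$;
\item the primes which ramify in $K_2/K_1$ have cyclic decomposition groups in $K_2/K$.
\end{itemize}
For each finite $v\in\Sigma$ not dividing $\ell$, the Grunwald--Wang theorem gives a cyclic extension ramified at $v$ whose degree is the residue characteristic of $v$. Let $K_1$ be their composite. Its degree is prime to $\ell$, so the subextension of $K_2/K$ with group $P$ has the required properties.

Suppose that $\ell=\operatorname{char}K$. The absolute Galois groups $G_K$ and $G_{K_v}$ have cohomological $\ell$-dimension at most one. Let $Z\subseteq P$ be central of order $\ell$. By induction there is a surjection $\bar\rho:G_K\to P/Z$ with the required properties. Lift it to $\rho:G_K\to P$. Choose distinct primes $v_0,v_1\notin\Sigma$ at which $\rho$ is unramified and $\bar\rho$ is trivial. Let $S$ consist of $\Sigma$, $v_0$ and the primes ramified in $\rho$.

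For $v\in S$, the restriction of $\bar\rho$ to $G_{K_v}$ has cyclic image, so it has a lift $\rho_v$ with cyclic image. Take $\rho_v$ trivial for $v\in\Sigma$, and with image $Z$ for $v=v_0$. Each $\rho_v$ differs from $\rho$ by a local character with values in $Z$. An element of $K$ which is an $\ell$-th power in $K_{v_1}$ is one in $K$, so Lemma \ref{GW} applies to these characters with $T=\{v_1\}$. Twist $\rho$ by the global character it provides. The result is surjective, agrees with $\rho_v$ on $S$, has image in $Z$ at $v_1$, and is unramified elsewhere.
\end{proof}

This will suffice for odd $\ell$. For $\ell=2$ we need a special $2$-group.

\begin{lemma}\label{two}
There are a finite $2$-group $P$, a subgroup $H$, and a covering $(V,\lambda)$ of $C_3$ by $P$, such that $\lambda$ is $H$-invariant and every square in $P$ is conjugate to an element of $H$.
\end{lemma}

\begin{proof}
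Let $W=\F_2^{50}$. For $h:W\to\F_2$ and $a\in W$, put
$$\partial_ah(x)=h(x+a)+h(x),\qquad \bias(h)=2^{-50}\Bigl|\sum_{x\in W}(-1)^{h(x)}\Bigr|.$$
Expanding the square shows that $\bias(h)^2$ is at most the average of $\bias(\partial_eh)$ over $e\in W$. In particular, a quadratic function whose associated alternating form has rank at least $20$ has bias at most $2^{-10}$.

Choose uniformly at random a linear map $a\mapsto c_a$ from $W$ to the polynomial functions on $W$ of degree at most $4$. Let $a,e$ be linearly independent. The alternating form of the quadratic function $\partial_e\partial_ac_a$ is uniformly distributed among the alternating forms on $W/\langle a,e\rangle$. To see this, take $a,e$ as the first two basis vectors and consider the monomials $x_1x_2x_ix_j$ of $c_a$. There are $2^{1128}$ such forms. Those of rank less than $20$ are sums of nine decomposable forms, so there are at most $2^{900}$ of them. There are fewer than $2^{100}$ pairs $(a,e)$. We can therefore fix the map so that the rank is at least $20$ for every independent pair.

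Let $V$ be the space of functions $W\to\F_3$. Let $P$ consist of the operators
$$\bigl((h,a)f\bigr)(x)=(-1)^{h(x)}f(x+a),\qquad a\in W,\quad \deg(h-c_a)\le3.$$
They form a $2$-group, since $c_a$ is additive in $a$ and translation changes it by a function of degree at most $3$. Let $Y=\{0,e_1,e_2\}$, with $e_1,e_2\in W$ independent. Put
$$\lambda(f)=\sum_{y\in Y}f(y),\qquad H=\{(h,0)\in P: h|_Y=0\}.$$
Then $\lambda$ is surjective and $H$-invariant.

Let $f\in V$ have support $X$. Since $\sum_x|X\cap(x+Y)|=3|X|\ne2^{50}$, some translate of $Y$ meets $X$ in $0$, $2$ or $3$ points. After applying an element of $P$, we may assume that this translate is $Y$. Affine functions take arbitrary values on $Y$. Using them, we can change the nonzero values of $f$ on $Y$, if there are any, to $(1,-1)$ or $(1,1,1)$. Then $\lambda(f)=0$. Thus $(V,\lambda)$ is a covering.

The square of $(h,a)$ is $(q,0)$, where $q=\partial_ah$. Conjugation replaces $q$ by any of its translates. So we must find $x$ such that $q$ vanishes on $x+Y$, and we may assume that $a\ne0$. Since $q$ has period $a$, we may replace $Y$ by a subset $Y'$ of representatives modulo $\langle a\rangle$. For nonempty $I\subseteq Y'$, put $q_I(x)=\sum_{y\in I}q(x+y)$.

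For $e\notin\langle a\rangle$, the function $\partial_eq$ differs from $\partial_e\partial_ac_a$ by an affine function. If $|I|=2$, then $q_I$ is a translate of such a $\partial_eq$, so $\bias(q_I)\le2^{-10}$. If $|I|$ is odd, then $\deg(q_I-q)\le2$. Hence $\partial_eq_I-\partial_eq$ is affine, and $\bias(q_I)^2\le2^{-49}+2^{-10}$. In all cases $\bias(q_I)<1/7$. The proportion of $x$ for which $q$ vanishes on $x+Y'$ is therefore at least
$$2^{-|Y'|}\Bigl(1-\sum_{I\ne\emptyset}\bias(q_I)\Bigr)>0.$$
\end{proof}

\begin{proposition}\label{seed}
Let $n>1$ be an integer and $\Sigma$ a finite set of finite primes. Let $\Sigma_\infty$ be a set of real primes, empty unless $n$ is a power of $2$. There is a rich field $M$ such that:
\begin{itemize}
\item $d_v(M)\mid n$ for all $v$, with equality for infinitely many $v$;
\item $d_v(M)=1$ for $v\in\Sigma$;
\item a real prime $v$ has $d_v(M)=2$ if and only if $v\in\Sigma_\infty$.
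\end{itemize}
\end{proposition}

\begin{proof}
If $n$ has an odd prime factor $\ell$, apply Lemma \ref{scholz} to each Sylow subgroup of $C_\ell^{110}\times C_n$, and let $M$ be the composite. Its decomposition groups are cyclic, and its Galois group has exponent $n$. The assertions follow from Proposition \ref{rich} and Chebotarev's theorem.

Let $n$ be a power of $2$. Replace the objects $P,H,V,\lambda$ of Lemma \ref{two} by their $110$-th direct powers, so that $P$ covers $C=C_3^{110}$. Let $F_1/K$ be given by Lemma \ref{scholz} for the group $P\times C_n$. If $\Sigma_\infty$ is empty, put $F=F_1$.

Otherwise we adjoin a quadratic extension, using Lemma \ref{GW}. Let $S$ consist of $\Sigma$, the archimedean primes, and the primes ramified in $F_1$. Let $T$ consist of the primes outside $S$ which split completely in $F_1$. Take $\psi_v$ to be the sign character on $\Sigma_\infty$, and trivial on the rest of $S$. An element which is a square on $T$ is a square in $F_1$ by Chebotarev's theorem, and hence is totally positive. So the lemma applies. Let $F$ be the composite of $F_1$ and the resulting quadratic field.

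In both cases $G=\Gal(F/K)=P\times A$, where $A$ is $C_n$ or $C_n\times C_2$, and all decomposition groups are cyclic. Put $M_0=F^H$. The $n$-th power of every element of $G$ is conjugate into $H$. Each decomposition group therefore has an orbit on $G/H$ of length dividing $n$, and so $d_v(M_0)\mid n$. The other conditions on $\bd(M_0)$ follow from the inclusions $F^P\subseteq M_0\subseteq F$.

Apply Lemma \ref{exchange}(a) to $F$, with $G_1=P$ and $N=1$. We get $F'/F$ with group $C$ and $\bd(F')=\bd(F)$. Since $\lambda\circ\xi$ is $H$-invariant, $F'/M_0$ is Galois and $C$ is central in its group. As $|H|$ and $|C|$ are coprime, this group is $H\times C$. Let $M$ be the fixed field of the factor $H$. Then $\Gal(M/M_0)=C$, so $M$ is rich and $d_v(M)/d_v(M_0)$ is a power of $3$. On the other hand, $d_v(M)$ divides $d_v(F')=d_v(F)$, which is a power of $2$. Hence $\bd(M)=\bd(M_0)$.
\end{proof}

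\section{The algebraic relative Brauer groups of $K$}

\begin{theorem}\label{common}
Let $\bn$ be a system, and let $\ell$ be a prime number dividing $n_v$ for almost all $v$. If $\ell$ is odd, assume that $n_v=1$ at the real primes. Then there is a separable algebraic extension $L/K$ with $\bd(L)=\bn$, and hence with $\Br(L/K)=\Br_{\bn}(K)$.

In particular, a subgroup of $\Br(K)$ containing $\Br_2(K)$ is an algebraic relative Brauer group if and only if it is defined by local conditions. If $K$ has no real primes, the same holds for subgroups containing $\Br_n(K)$ for any $n>1$.
\end{theorem}

\begin{proof}
Apply Proposition \ref{seed} with $n=\ell$, taking for $\Sigma$ the finite primes with $\ell\nmid n_v$ and for $\Sigma_\infty$ the real primes with $n_v=2$. Then apply Theorem \ref{main}. The remaining assertions follow from \eqref{local}, because $\Br_{\bn}(K)\supseteq\Br_\ell(K)$ forces $\ell\mid n_v$ at every finite prime.
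\end{proof}

\begin{theorem}\label{density}
For every $\varepsilon>0$ there is a set $X$ of finite primes of $K$, of Dirichlet density greater than $1-\varepsilon$, with the following property. For every family $(n_v)_{v\in X}$ of supernatural numbers, some separable algebraic extension $L/K$ has $d_v(L)=n_v$ for all $v\in X$. No set of density one has this property.
\end{theorem}

\begin{proof}
Let $t>1$ be a power of $2$, and let $p\equiv1\pmod t$ be a prime. Let $\Gamma=\F_p\rtimes C_t$ act on $\F_p$ by affine maps, and put $C=C_3^{110}$. The wreath product $G=C^{\F_p}\rtimes\Gamma$ acts transitively on $C\times\F_p$. It is solvable, so it is a Galois group over $K$ \cite[Theorem 1]{SW}. Let $M$ be the fixed field of a point stabilizer. Translation by $C$ commutes with $G$, so $C\subseteq\Aut(M/K)$ and $M$ is rich.

For an unramified prime $v$ with Frobenius element $g$, the number $d_v(M)$ is the greatest common divisor of the cycle lengths of $g$. Suppose that the image $\gamma$ of $g$ in $\Gamma$ is not a translation. Then $\gamma$ has a fixed point, above which the cycles of $g$ have $3$-power length. Also, $\gamma$ has at least $(p-1)/t$ cycles, all of $2$-power length. As $g$ varies over the elements above $\gamma$, the products of its $C$-components along these cycles are independent and uniformly distributed. If one of them is trivial, then $g$ has a cycle of $2$-power length, and $d_v(M)=1$. By Chebotarev's theorem, the set $X$ of finite primes with $d_v(M)=1$ has density at least
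$$1-\frac1t-\bigl(1-3^{-110}\bigr)^{(p-1)/t}.$$
This exceeds $1-\varepsilon$ if first $t$ and then $p$ is taken large. Put $n_v=d_v(M)$ for $v\notin X$, and apply Theorem \ref{main}.

For the last assertion, note that $d_v(L)>1$ on a set of positive density whenever $L\ne K$. For separable $L/K$ this follows from \cite{FKS} and Chebotarev's theorem. For inseparable $L/K$, the characteristic divides every $d_v(L)$. So on a set of density one we cannot prescribe $n_v>1$ at exactly one prime.
\end{proof}

\begin{theorem}\label{iso}
Let $A$ be a nonzero abelian group.

\emph{(a)} There is an algebraic extension $L/K$ with $\Br(L/K)\cong A$ if and only if $A$ is a countable direct sum of finite cyclic groups and groups $\Q_r/\Z_r$, and has infinitely many elements of order $\ell$ for some prime $\ell$.

\emph{(b)} There is a finite separable extension $L/K$ with $\Br(L/K)\cong A$ if and only if
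$$A\cong A_0\oplus\bigoplus_{m\mid n}\ \bigoplus_{i=1}^\infty\Z/m\Z$$
for some finite abelian group $A_0$ and some integer $n>1$.
\end{theorem}

\begin{proof}
We first find the structure of $\Br_{\bn}(K)$. Fix a prime number $r$, and let $D_v\subseteq\Q_r/\Z_r$ consist of the elements of order dividing $n_v$. The $r$-part of $\Br_{\bn}(K)$ is the kernel $D^0$ of the sum map $D=\bigoplus_vD_v\to\Q_r/\Z_r$. If some $D_u$ contains all the others, then $D^0\cong\bigoplus_{v\ne u}D_v$.

Otherwise the $D_v$ are finite of unbounded order, and we claim that $D^0\cong D$. Choose a chain $D_{v_1}\subsetneq D_{v_2}\subsetneq\cdots$. Let $\tau:D\to D$ map each summand, by inclusion, into the first member of the chain which strictly contains it. Then $1-\tau$ is injective, as one sees from a smallest summand in the support of an element. Its cokernel is $\varinjlim D_{v_i}$, which the sum map identifies with $\Q_r/\Z_r$. Its image is therefore $D^0$, proving the claim.

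(a) The condition on the direct sum is now necessary by \eqref{local}. If $L\ne K$, then $\Br(L/K)$ contains the relative Brauer group of a nontrivial finite extension. That group has finite exponent and is infinite by \cite{FKS}, which gives the second condition.

Conversely, decompose $A$ into primary cyclic groups and groups $\Q_r/\Z_r$. For each $r$, add one more copy of the largest $r$-primary summand, if there is a largest one. Assign the $r$-primary summands to distinct finite primes of $K$, using all the finite primes when $r=\ell$. Let $n_v$ be the product of the supernatural orders of the summands assigned to $v$, so that $n_v=1$ for $v$ archimedean. Then $\Br_{\bn}(K)\cong A$, and Theorem \ref{common} applies.

(b) Let $L/K$ be finite and separable. For unramified $v$, the number $d_v(L)$ is the greatest common divisor of the cycle lengths of a Frobenius element $g$ on the $K$-embeddings of $L$. If $r$ divides this number, replacing $g$ by $g^r$ divides it by $r$. By Chebotarev's theorem, the values which $\ord_rd_v(L)$ takes infinitely often therefore form an interval $\{0,1,\dots,k_r\}$. Since the $d_v(L)$ divide $[L:K]$, the group $\Br(L/K)$ has the stated form with $n=\prod r^{k_r}$. If $L\ne K$, then $n>1$ by \cite{FKS}.

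Conversely, write $A_0=\bigoplus_{i=1}^h\Z/m_i\Z$. Apply Proposition \ref{seed} to $n$, with $\Sigma=\{u_0,\dots,u_h\}$ and $\Sigma_\infty=\emptyset$. By the preceding paragraph, $\ord_rd_v(M)$ takes each of the values $0,\dots,\ord_rn$ infinitely often, and it takes no others. Put $n_{u_0}=n|A_0|$, put $n_{u_i}=m_i$ for $i\ge1$, and put $n_v=d_v(M)$ elsewhere. Every $n_v$ divides $n_{u_0}$, so $\Br_{\bn}(K)\cong A$. Theorem \ref{main} realizes $\bn$ by a finite separable extension.
\end{proof}

\noindent\textbf{Remarks.} (1) Unlike the extensions of \cite{KS2}, ours cannot always be Galois. For example, Theorem \ref{common} gives an algebraic extension $L/\Q$ for which $\Br(L/\Q)$ is the direct sum of $\Br_2(\Q)$ and a copy of $\Q_5/\Z_5$. A Galois extension with almost all local degrees equal to $2$ has a group of exponent $2$, and so splits no class of order $5$.

(2) The hypothesis on the real primes in Theorem \ref{common} cannot simply be omitted. If $d_v(L)=2$ at a real prime, then Chebotarev's theorem, applied to complex conjugation, shows that $d_u(L)$ is even for a set of primes $u$ of positive density.

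(3) Theorem \ref{iso} settles the problem up to isomorphism. For subgroups of $\Br(K)$, Theorem \ref{main} does not decide the systems which are not multiples of some $\bd(M)$, with $M$ rich and with equality at the real primes. We have no general criterion for those.

\end{document}
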